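# A complete equational theory for universal continuous-variable quantum circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give finitely many equation schemes from which every true equation between circuits of Gaussian and polynomial phase gates can be derived. These gates include the universal set of Lloyd and Braunstein. The circuits may use vacuum, Fock and infinitely-squeezed ancillas, and they may be added together. Equality is exact, global phase included. Derivations pass through two auxiliary generators: Gaussian effects and a resolvent of the photon number.

The proof extends the Lagrangian semantics of Gaussian circuits [3] to polynomial Lagrangian relations. We also show that two circuits with vacuum ancillas agree up to a phase exactly when their relations agree. Equivalence of such circuits can therefore be tested in randomised polynomial time.

## 1 Introduction

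A diagrammatic language is complete when every true equation between its diagrams follows from its rules. For qubits, completeness was first obtained for stabiliser circuits, and later for universal languages [10, 5]. The second step matters most, since stabiliser circuits are classically simulable.

For continuous variables, Booth, Carette and Comfort [3] took the first step by presenting the positive affine Lagrangian relations. These describe Gaussian quantum mechanics with infinite squeezing. Shaikh, Yeh and Gogioso [16] and Nagayoshi et al. [15] then proposed ZX-calculi which also contain the cubic phase gate, and so are universal in the sense of Lloyd and Braunstein [13]. Their completeness theorems concern only Gaussian fragments.

The usual normal forms are not available beyond the Gaussian case. A circuit with cubic gates has no finite matrix, and its kernel is an iterated oscillatory integral. One might look instead for relations between the gates themselves. That asks for a presentation of the tame automorphism group of the Weyl algebra, which is classical for one mode [2] and, to our knowledge, unknown in general.

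In this paper we take the second step, avoiding both problems. We allow linear combinations of diagrams, so that the nullifiers of a circuit can be computed inside the calculus. One further equation then shows that a circuit is determined by its nullifiers up to a closed diagram. We evaluate that closed diagram by deforming the circuit to a Gaussian one along an extra wire. There are two main results.

- **Completeness (Theorem 11).** Seven groups of equations prove every true identity between linear combinations of circuits built from Gaussian gates, polynomial phases, creation and annihilation operators, vacua and Dirac deltas.
- **Exactness of the classical semantics (Theorem 9).** Two circuits with vacuum ancillas are equal up to a phase if and only if they have the same polynomial Lagrangian relation.

Theorem 9 gives a second complete calculus, without sums, and a randomised polynomial-time equivalence test. For qubits, by contrast, exact inequivalence of circuits is NQP-complete [17].

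We do not prove completeness for circuits that postselect or discard modes. In particular, the auxiliary generators may occur inside a derivation, but not freely at its two ends. Subsection 4.5 explains the obstacles.

**Related work.**

The passage between classical and quantum circuits uses reduction modulo primes. Belov-Kanel and Kontsevich [2, Theorem 1] introduced it to identify the tame automorphisms of the Weyl and Poisson algebras. The ancilla-free case of Theorem 9 is their theorem, and Lemma 5 is their computation. Proposition 7 is an instance of a correspondence between Lagrangian varieties and holonomic modules which was conjectured by Kontsevich [11] and developed in much greater generality by Dodd [6]. We give a short direct proof for the modules we need. The calculus, its completeness, and the rigidity statement which handles vacuum ancillas (Lemma 8) appear to be new.

Comparing unitaries through their action on quadratures is standard. Muroya and Henzinger [14] use it in a program logic, and Admiral and Crann [1] use Weyl algebra automorphisms to study the Clifford hierarchy. Neither gives an equational theory. Heurtel [8] gives a complete calculus for passive optics with finite-photon sources and detectors, which has no squeezing or cubic gates. Polynomial labels on spiders appear in [15], and our resolvent is a Fock spider in the sense of [16].

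**Structure of paper**

Section 2 fixes the categorical setting. Section 3 describes circuits, their polynomial Lagrangian relations, and what these relations determine. Section 4 gives the presentation, its completeness theorem and applications. Proofs are collected in Appendix A.

## 2 Graphical languages

### 2.1 Linear props

**Definition 1.** A **linear prop** is a prop whose hom-sets are complex vector spaces, with bilinear composition and tensor product.

We write string diagrams as terms. Juxtaposition is composition, read from right to left, and a subscript names the wire on which a map acts. A diagram $0\to0$ is **closed**. Closed diagrams commute with everything, but need not be provably equal to numbers.

### 2.2 Tempered distributions

**Definition 2.** In the linear prop $\mathsf{Temp}$, an arrow $m\to n$ is a map $\mathcal S'(\mathbb R^m)\to\mathcal S'(\mathbb R^n)$ which is the transpose of a continuous linear map between the Schwartz spaces.

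The Schwartz kernel theorem supplies the tensor product. It also identifies each arrow with its kernel in $\mathcal S'(\mathbb R^{m+n})$. All our diagrams denote arrows of $\mathsf{Temp}$, so no composite diverges.

## 3 Polynomial symplectic algebra

### 3.1 Circuits

Put $\hat p=-i\partial$, $a=(\hat x+i\hat p)/\sqrt2$ and $a^\dagger=(\hat x-i\hat p)/\sqrt2$. Let $\delta$ be the Dirac delta at $0$, and let $\gamma=e^{-x^2/2}$ be the unnormalised vacuum.

**Definition 3.** A **gate** on $n$ wires is one of the following:

- a permutation of the wires;
- the Fourier transform $F\psi(y)=(2\pi)^{-1/2}\int e^{-ixy}\psi(x)\,dx$ on one wire;
- multiplication $Z_P$ by $e^{iP}$, where the **phase** $P$ lies in $\mathbb R[x_1,\dots,x_n]$.

A **unitary circuit** is a composite of gates. A **circuit** $m\to n$ is a diagram $C=UE$, where $U$ is a unitary circuit and
$$E=\mathrm{id}_m\otimes\gamma^{\otimes r}\otimes\delta^{\otimes r'},\qquad n=m+r+r'.$$
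An **unheralded diagram** is one built from gates, $\hat x$, $\gamma$ and $\delta$ by composition, tensor product and linear combination.

We write $[\![D]\!]$ for the arrow denoted by $D$. Phases of degree at most two give all Gaussian unitaries, and degree three gives the Lloyd–Braunstein gate set. Unheralded diagrams also include Fock states, cat states, photon addition and subtraction, and ideal cluster and cubic phase states.

### 3.2 Polynomial Lagrangian relations

The Weyl algebra $A_n$ is generated by the $\hat x_j$ and $\hat p_j$. An affine form $\lambda(x,p)$ has a quantisation $\hat\lambda\in A_n$. A unitary circuit $U$ acts on $A_n$ by $U^*(H)=U^{-1}HU$.

**Definition 4.** The **classical map** $w_U$ of a unitary circuit is the composite of the following real polynomial symplectomorphisms of $\mathbb C^{2n}$. Permutations permute the modes, and
$$F_j:(x_j,p_j)\mapsto(p_j,-x_j),\qquad Z_P:(x,p)\mapsto(x,p+\nabla P(x)).$$
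For $E$ as above, let $L=\{p=ix\}^r\times\{x=0\}^{r'}$. The **relation** of the circuit $UE$ is
$$\mathcal L_{UE}=\{(u,\,w_U(u,v)) : u\in\mathbb C^{2m},\ v\in L\}.$$

This is a Lagrangian subvariety of $\mathbb C^{2m}\times\mathbb C^{2n}$ for the difference of the symplectic forms. For Gaussian circuits it is, up to conventions, the relation of [3].

For one gate, $U^*$ is given by the formula for $w_U$ with hats added. For composites the two formulas differ by reordering terms. These terms disappear from $\ell$-th powers in characteristic $\ell$.

**Lemma 5** ([2]). *Let $U$ be a unitary circuit, and let $d\ge3$ exceed the degrees of its phases. Let $B\subset\mathbb C$ be a finitely generated ring containing $i$, $1/d!$ and the coefficients of the phases. Let $k=B/\mathfrak m$, with $\mathfrak m$ maximal, have characteristic $\ell$. There is an injective ring homomorphism $\mathrm{Fr}$ from $k[x,p]$ to the Weyl algebra over $k$ such that*
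$$\mathrm{Fr}(\lambda)=\hat\lambda^{\ell}\ \text{ for affine }\lambda,\qquad U^*\,\mathrm{Fr}(f)=\mathrm{Fr}(f\circ w_U)\ \text{ for all }f.$$

### 3.3 Nullifiers

The algebra $A=A_{m+n}$ acts on arrows $T:m\to n$. The output variables act by postcomposition. The input variables act by $\hat y_j\cdot T=T\hat x_j$ and $\hat\eta_j\cdot T=-T\hat p_j$. This is the usual action on the kernel of $T$. Accordingly, an input point $(x,p)$ has coordinates $(y,\eta)=(x,-p)$.

The **nullifiers** of $E$ are

- $\hat x_j-\hat y_j$ and $\hat p_j+\hat\eta_j$ for $j\le m$;
- $a_j$ on the vacuum wires;
- $\hat x_j$ on the delta wires.

They are $m+n$ independent commuting linear forms, with common zero set $\mathcal L_E$. The nullifiers of $C=UE$ are their conjugates $U\hat\alpha U^{-1}$, with $U$ acting on the output variables. Let $I_C\subset A$ be the left ideal that these generate.

**Lemma 6.**

1. *The module $A/I_C$ is simple, and $I_C$ is the annihilator of $[\![C]\!]$.*
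2. *An arrow killed by a power of each nullifier of $E$ lies in $A\cdot[\![E]\!]$. If the nullifiers themselves kill it, it is a multiple of $[\![E]\!]$.*

The relation of a circuit determines its module, and conversely.

**Proposition 7.** *For circuits $C,C':m\to n$, the following are equivalent:*

1. $\mathcal L_C=\mathcal L_{C'}$;
2. $[\![C']\!]\in A\cdot[\![C]\!]$;
3. *the modules $A\cdot[\![C]\!]$ and $A\cdot[\![C']\!]$ are isomorphic.*

### 3.4 Finite squeezing

Without deltas, unitarity gives more. Let $\mathcal F_k$ be the space of states with at most $k$ photons, that is, polynomials of degree at most $k$ times $\gamma^{\otimes n}$. Put $\mathcal F=\bigcup_k\mathcal F_k$.

**Lemma 8.** *If a unitary circuit $W$ maps $\gamma^{\otimes n}$ into $\mathcal F$, then $W^*$ sends linear forms to affine forms.*

Such a $W$ is a Gaussian unitary. In particular, no unitary circuit turns the vacuum exactly into a Fock state containing photons.

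**Theorem 9.** *Let $C=UE$ and $C'=U'E$, where $E=\mathrm{id}_m\otimes\gamma^{\otimes r}$. The following are equivalent:*

1. *$[\![C']\!]=e^{i\theta}[\![C]\!]$ for some real $\theta$;*
2. $\mathcal L_C=\mathcal L_{C'}$;
3. *$w_{U'}=w_U\circ(\mathrm{id}\times S)$ for a symplectic rotation $S$ of $\mathbb R^{2r}$.*

In [3], the vacuum is axiomatised by its invariance under symplectic rotations, together with equations for effects. Theorem 9 says that polynomial gates give it no further symmetries.

## 4 Non-Gaussian circuits

### 4.1 Graphical presentation

**Definition 10.** The linear prop $\mathsf{CV}$ has generators $F$, $Z_P$ (on any number $n\ge0$ of wires), $\hat x$ and $\delta$, together with two auxiliary generators:

- the **Gaussian effects** $\langle\tau|:1\to0$ for $\operatorname{Im}\tau>0$, denoting $\psi\mapsto\int e^{i\tau x^2/2}\psi(x)\,dx$;
- the **resolvent** $R:1\to1$, denoting $(a^\dagger a+1)^{-1}$.

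We use the abbreviations
$$F^{-1}=F^3,\quad \hat p=F^{-1}\hat xF,\quad T_t=F^{-1}Z_{-tx}F,\quad\delta_t=T_t\delta,$$
$$\mathbf F=F\otimes F,\quad K=Z_{x_1x_2},\quad \gamma=\sqrt{2\pi}\,(\mathrm{id}\otimes\langle i|)\,K\,(F\delta\otimes F\delta),$$
with $a$ and $a^\dagger$ as before. Let $\sigma$ be the swap. For all real $b,c,t$, phases $P,Q$ and permutations $\varsigma$, we impose:

- **(E1)** $F^4=\mathrm{id}$, $\quad F^2\hat x=-\hat xF^2$, $\quad\hat x\hat p-\hat p\hat x=i\,\mathrm{id}$.
- **(E2)** $Z_PZ_Q=Z_{P+Q}$, $\quad Z_c=e^{ic}\,\mathrm{id}$, $\quad Z_P\otimes\mathrm{id}=Z_P$, $\quad\varsigma Z_P\varsigma^{-1}=Z_{P\circ\varsigma^{-1}}$.
- **(E3)** $\hat x_jZ_P=Z_P\hat x_j$, $\quad\hat p_jZ_P=Z_P(\hat p_j+\partial_jP(\hat x))$.
- **(E4)** $K\mathbf FK\mathbf FK=\sigma\mathbf F$.
- **(E5)** $\hat x\delta=0$, $\quad Z_P(\mathrm{id}\otimes\delta_t)=Z_{P(\cdot,t)}\otimes\delta_t$.
- **(E6)** $\langle\tau|(\hat p+\tau\hat x)=0$, $\quad\langle\tau|\delta_t=e^{i\tau t^2/2}$, $\quad\langle\tau|Z_{bx^2/2}=\langle\tau+b|$, $\quad\langle\tau|F=(-i\tau)^{-1/2}\langle-1/\tau|$.
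- **(E7)** $\mathrm{id}=\pi^{-1/2}\,\gamma\langle i|+a^\dagger Ra$.

In the third equation of (E2), the right-hand $P$ is read as a polynomial in one more variable. The square root in (E6) is the principal one. We write $\vdash D=D'$ for equality in $\mathsf{CV}$. Equation (E7), the only one involving $R$, splits a mode into its vacuum and excited parts.

**Theorem 11.** *The equations of $\mathsf{CV}$ are sound in $\mathsf{Temp}$. For unheralded diagrams $D,D':m\to n$,*
$$[\![D]\!]=[\![D']\!]\quad\Longleftrightarrow\quad\vdash D=D'.$$

If the phases of $D$ and $D'$ have degree at most three, the derivation uses only phases of degree at most four. Taking monomial phases as generators, finitely many parametrised equations on a bounded number of wires then suffice.

### 4.2 From nullifiers to equations

The proof has five steps. First, linear equations concerning a single circuit are derivable.

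**Lemma 12.** *The action of $A$ is well defined on the arrows of $\mathsf{CV}$. If $C$ is a circuit and $H\cdot[\![C]\!]=0$, then $\vdash H\cdot C=0$.*

Next, an equation between Hamiltonians can be exponentiated.

**Lemma 13.** *For any diagram $T$ and phases $P,P'$, if $\vdash P(\hat x)T=TP'(\hat x)$ then $\vdash Z_PT=TZ_{P'}$.*

This yields a diagrammatic form of Schur's lemma.

**Lemma 14.** *If a diagram $T$ is provably killed by the nullifiers of a circuit $C$, then $\vdash T=c\,C$ for some closed diagram $c$.*

The closed diagram $c$ is in general a non-Gaussian integral. The rules evaluate Gaussian integrals directly.

**Lemma 15.** *A closed diagram built without sums from $F$, permutations, homogeneous quadratic phases, $\delta$ and $\langle i|$ is provably equal to a complex number.*

A deformation argument removes the remaining closed diagrams.

**Proposition 16.** *If $\mathcal L_C=\mathcal L_{C'}$, then $\vdash C'=H\cdot C$ for some $H\in A$.*

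### 4.3 Picturing gate decompositions and hybrid circuits

Let $V=F_2^{-1}Z_{x_1^2x_2}F_2$. By (E1) and (E3), $(\hat x_1^2\hat x_2+\hat x_1^4)V=V\hat x_1^2\hat x_2$. Lemma 13 then gives
$$\vdash Z_{x_1^4}=V\,Z_{x_1^2x_2}\,V^{-1}Z_{-x_1^2x_2}.$$
This is the familiar commutator decomposition of a quartic gate into cubic ones.

Now add qudit wires, arbitrary linear maps between them, and unitary circuits on the modes controlled by qudits. This includes conditional displacements and postselected qudit measurements. In the computational basis, such a hybrid circuit is a matrix of unheralded diagrams. Theorem 11 applies to each entry, so the calculus is complete for these circuits too.

### 4.4 Picturing circuits on phase space

The doubling construction of [3] has a nonlinear counterpart. Take the prop of real polynomial maps. It is presented by copying, deleting and the operations of a commutative $\mathbb R$-algebra, subject to the algebra axioms, the comonoid axioms, and the rule that the operations can be copied and deleted [4]. Adjoin a state $\nu:0\to1$, with the equations stating that plane rotations fix $\nu\otimes\nu$.

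The **double** of a circuit without deltas is obtained by replacing each gate with its classical map and each $\gamma$ with $\nu\otimes\nu$.

**Corollary 17.** *Two circuits without deltas are equal up to a phase if and only if their doubles are provably equal.*

**Corollary 18.** *For circuits without deltas, with phases given by arithmetic circuits over $\mathbb Q$, equality up to a phase is in* coRP.

### 4.5 Postselection and discarding

If effects may follow cubic gates, closed diagrams include the integrals $\int e^{iP(x)-|x|^2}dx$. For algebraic coefficients these are exponential periods [12], and we know of no procedure which decides equalities between them.

With discarding, the classical semantics is no longer exact. The momentum of $Z_{x^3/3}\gamma$ is classically $p+x^2$. It has the same classical law as $x_2+x_1^2$ on two vacua, but the two quantum third moments differ by $1/2$.

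We also do not know whether the operator $H$ in Proposition 16 can always be taken to be a scalar when deltas are present. Theorem 11 does not depend on this.

## A Proofs

### A.1 Proofs of section 3

We use two facts from commutative algebra [7, Theorems 4.19 and 14.4].

- **Nullstellensatz.** In a finitely generated commutative ring, every maximal ideal has finite residue field, and an element lying in all maximal ideals is nilpotent.
- **Generic freeness.** Let $B$ be a Noetherian domain. A finitely generated module over a finitely generated commutative $B$-algebra becomes $B$-free after inverting one nonzero element of $B$.

**Proof of Lemma 5.** Set
$$\mathrm{Fr}\Big(\sum c_{\mu\nu}x^\mu p^\nu\Big)=\sum c_{\mu\nu}^{\ell}\,\hat x^{\ell\mu}\hat p^{\ell\nu}.$$
The elements $\hat x_j^\ell$ and $\hat p_j^\ell$ are central, so this is an injective ring homomorphism. For $c\in k$ and $g\in k[x]$, Jacobson's formula reads
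$$(c\hat p_j+g(\hat x))^\ell=c^\ell\hat p_j^\ell+g(\hat x)^\ell+\big((-ic\,\partial_j)^{\ell-1}g\big)(\hat x).$$
Since $\ell>d$, the last term vanishes when $g$ is affine or is a partial derivative of a phase. Applied wire by wire, this gives the first identity. It also gives the second when $U$ is a gate and $f$ is a coordinate. Both sides of the second identity are ring homomorphisms in $f$, and it is preserved by composition of circuits. ∎

**Proof of Lemma 6.** Complete the nullifiers $\hat\alpha_j$ of $E$ by commuting linear forms $\hat\xi_j$ with $[\hat\alpha_j,\hat\xi_k]=\delta_{jk}$. The monomials $\hat\xi^\mu\hat\alpha^\nu$ form a basis of $A$, and those with $\nu\ne0$ span $I_E$. Thus $A/I_E$ is $\mathbb C[\xi]$, with $\hat\alpha_j$ acting as $\partial/\partial\xi_j$. This module is simple. Conjugation by $U$ is an automorphism, so $I_C$ is a maximal left ideal. It kills $[\![C]\!]\neq0$, which proves (1).

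For (2), use the coordinates $x_j-y_j$ and $y_j$ on the first $m$ wires. Up to constants, each nullifier is then $z$, $\partial_z$ or $\partial_z+z$ in its own variable $z$. The distributions killed by powers of these operators are, respectively, combinations of derivatives of $\delta$, polynomials, and polynomials times $\gamma$. Their products span $A\cdot[\![E]\!]$. The joint kernel of the $\partial/\partial\xi_j$ on $\mathbb C[\xi]$ is a line, which gives the last claim. ∎

**Proof of Proposition 7.** Composing with an inverse unitary circuit, we may assume $C=E$ and $C'=WE'$. We regard $W$ as a circuit on $m+n$ wires which is trivial on the input variables, and write $w$ for its classical map.

Let $\alpha,\xi$ and $\alpha',\xi'$ be the linear forms of the previous proof for $E$ and $E'$. Put
$$b_j=W\hat\alpha'_jW^{-1},\qquad\beta_j=\alpha_j'\circ w^{-1}.$$
The $b_j$ generate $I_{C'}$, and the $\beta_j$ generate the ideal of $\mathcal L_{C'}$. Take $B$ as in Lemma 5, also containing the entries of both changes of basis and of their inverses. Modulo each maximal ideal of $B$ we have $b_j^\ell=\mathrm{Fr}(\beta_j)$. Write $A_B$ and $A_k$ for the Weyl algebras over $B$ and $k$.

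*(1) ⇒ (2).* We have $\alpha_j=\sum_s h_{js}\beta_s$ for some polynomials $h_{js}$. Enlarge $B$ to contain their coefficients. Then in each $A_k$,
$$\hat\alpha_j^{\ell}=\sum_s\mathrm{Fr}(h_{js})\,b_s^\ell.\tag{1}$$

We need an exponent which does not depend on $\ell$. Let $M=A_B/\sum_sA_Bb_s$, with generator $v$. Let $M_q$ be the span of the $\hat\xi^\mu\hat\alpha^\nu v$ with $|\mu|\le q$. The associated graded module is cyclic over the polynomial ring $B[\xi,\alpha]$. By generic freeness, we may invert an element of $B$ so that it is free. Each $M_q/M_{q-1}$ is then projective, so $M_0$ is a direct summand of the $B$-module $M$.

For each maximal ideal $\mathfrak m$ of $B$, equation (1) now gives
$$\hat\alpha_j^\ell v\in\mathfrak mM\cap M_0=\mathfrak mM_0.$$
The module $M_0=B[\hat\alpha]v$ is a quotient ring $B[\alpha]/J$. Every maximal ideal of this ring has finite residue field, so it lies over a maximal ideal of $B$. It therefore contains $\alpha_j$.

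By the Nullstellensatz, $\alpha_j$ is nilpotent in $M_0$. Hence $\hat\alpha_j^N\in I_{C'}$ for some $N$, and Lemma 6(2) gives $[\![C']\!]\in A\cdot[\![E]\!]$.

*(2) ⇒ (3).* Both modules are simple and one contains the other.

*(3) ⇒ (1).* The $\hat\alpha_j$ act locally nilpotently on $A/I_E$, hence on $A/I_{C'}$. So $\hat\alpha_j^N=\sum_sH_{js}b_s$ for some $N$ and some $H_{js}\in A$. Enlarge $B$ to contain $1/N!$ and the coefficients of the $H_{js}$. Then $\ell>N$, so $\mathrm{Fr}(\alpha_j)\in\sum_sA_kb_s$. Applying $W^*$ gives
$$\mathrm{Fr}(\alpha_j\circ w)\in\sum_sA_k\hat\alpha'_s.$$
Write $\alpha_j\circ w=f_j(\xi')+\sum_sg_{js}\alpha'_s$. Then $\mathrm{Fr}(f_j(\xi'))$ lies in the same left ideal. It is a polynomial in the $\hat\xi'$ alone, so it is zero.

Thus $f_j$ vanishes modulo every maximal ideal of the domain $B$, and so $f_j=0$. This says that $\mathcal L_{C'}\subseteq\mathcal L_E$. Both are irreducible closed varieties of dimension $m+n$, so they are equal. ∎

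**Proof of Lemma 8.** Suppose $W\gamma^{\otimes n}\in\mathcal F_c$, and let $d$ bound the degrees of the $W\hat x_jW^{-1}$. A linear form maps $\mathcal F_k$ into $\mathcal F_{k+1}$, with norm $O(\sqrt{k+1})$. Since
$$W\hat x^\mu\gamma^{\otimes n}=(W\hat xW^{-1})^\mu\,W\gamma^{\otimes n},$$
we have $W\mathcal F_k\subseteq\mathcal F_{dk+c}$.

Let $H=W^{-1}\hat\lambda W$ with $\lambda$ linear, and let $e$ be the degree of $H$. By unitarity there is a constant $\kappa$ such that
$$\|H\varphi\|^2=\|\hat\lambda W\varphi\|^2\le \kappa(k+1)\|\varphi\|^2\qquad(\varphi\in\mathcal F_k).$$
Expand a normalised coherent state by photon number, as $|z\rangle=\sum_k\varphi_k$. The vectors $H\varphi_k$ and $H\varphi_l$ are orthogonal when $|k-l|>2e$. Therefore
$$|\langle z|H|z\rangle|^2\le(4e+1)\sum_k\|H\varphi_k\|^2\le(4e+1)\,\kappa\,(|z|^2+1).$$
By normal ordering, $\langle z|H|z\rangle$ is a polynomial of degree exactly $e$ in $z$ and $\bar z$. Hence $e\le1$. ∎

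**Proof of Theorem 9.** Condition (1) implies (2) by Proposition 7. Condition (3) implies (2) because symplectic rotations preserve $L$.

Assume (2), and put $W=U^{-1}U'$ and $w=w_W$. By Proposition 7, $[\![WE]\!]\in A\cdot[\![E]\!]$. Evaluating on $\gamma^{\otimes m}$ gives $W\gamma^{\otimes n}\in\mathcal F$. By Lemma 8, for each linear $\lambda$ there is an affine $\mu$ with $W^*\hat\lambda=\hat\mu$. Lemma 5 gives $\mathrm{Fr}(\lambda\circ w)=\mathrm{Fr}(\mu)$ modulo every maximal ideal, so $\lambda\circ w=\mu$. Thus $w$ is affine and describes $W^*$ exactly.

The map $w$ preserves each set $\{u\}\times L$, and the only real point of $L$ is $0$. So $w(u,0)=(u,0)$ for real $u$. Being affine and symplectic, $w$ has the form $\mathrm{id}\times S$ with $S$ linear. The real map $S$ preserves $L$ and $\overline L$, which are the eigenspaces of the standard complex structure. It is therefore a symplectic rotation, proving (3).

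The nullifiers of $WE$ now span the same space as those of $E$. By Lemma 6(2), $[\![WE]\!]$ is a multiple of $[\![E]\!]$. The factor has modulus one because $W$ is unitary. This proves (1). ∎

### A.2 Proofs of section 4

In this subsection, equations between diagrams are equations in $\mathsf{CV}$ unless brackets $[\![\,\cdot\,]\!]$ appear.

**Proof of Lemma 12.** The commutation relation in (E1) and the interchange law make the action well defined. By (E1) and (E2), every unitary circuit has an inverse circuit. By (E1) and (E3),
$$HU=U\,U^*(H)\qquad(H\in A_n).\tag{2}$$
In particular $\hat pF\delta=0$ and $\hat x\delta_t=t\delta_t$.

By (E3), the state $K(F\delta\otimes F\delta)$ is killed by $\hat p_1-\hat x_2$ and by $\hat p_2-\hat x_1$. On this state, $\hat x_1+i\hat p_1$ therefore acts as $\hat p_2+i\hat x_2$. So $a\gamma=0$ by (E6).

Hence the nullifiers of $E$ provably kill $E$, and by (2) the ideal $I_C$ provably kills $C$. Lemma 6(1) finishes the proof. ∎

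We record two consequences of (E7), each applied on a single wire of a diagram $T$:
$$aT=0\ \Longrightarrow\ T=\pi^{-1/2}\gamma\langle i|\,T,\qquad\quad Ta^\dagger=0\ \Longrightarrow\ T=\pi^{-1/2}\,T\gamma\langle i|.\tag{3}$$
Note also that $\langle i|a^\dagger=0$, $\langle i|F=\langle i|$ and $\langle i|\delta_t=e^{-t^2/2}$, by (E6).

**Proof of Lemma 13.** Add a wire with variable $s$, and set
$$X=Z_{-sP}\,(T\otimes\mathrm{id})\,Z_{sP'}.$$
This diagram commutes with $\hat x_s$. It also commutes with $\hat p_s$, because
$$\hat p_sX=Z_{-sP}(\hat p_s-P(\hat x))(T\otimes\mathrm{id})Z_{sP'}=Z_{-sP}(T\otimes\mathrm{id})(\hat p_s-P'(\hat x))Z_{sP'}=X\hat p_s.$$
Thus $Y=(\mathrm{id}\otimes\langle i|)X$ satisfies $Ya_s^\dagger=0$. By (3), $Y=Y_0\otimes\langle i|$ for some $Y_0$.

Plug $\delta_t$ into the new wire, use (E5), and cancel $e^{-t^2/2}$. This gives $Z_{-tP}TZ_{tP'}=Y_0$ for every real $t$. Compare $t=0$ with $t=1$. ∎

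**Proof of Lemma 14.** By (2) we may assume $C=E$. We remove the ancilla wires one at a time. Each removal composes $T$ with $\langle i|$ on one wire, so it preserves the equations on the other wires.

*Vacuum wires.* These split off as copies of $\gamma$, by (3).

*Delta wires.* Suppose $\hat x_jT=0$ on the last output $j$. Put $Y=T\otimes F\delta$, and call the new wire $k$. Let $K$, $\mathbf F$ and $\sigma$ act on the wires $j,k$.

We have $\hat x_jY=0$ and $\hat p_kY=0$. So $\mathbf F^eY$ is killed by $\hat x_j$ for even $e$, and by $\hat x_k$ for odd $e$. In both cases it is killed by $\hat x_j\hat x_k$. Lemma 13 with $P'=0$ gives $K\mathbf F^eY=\mathbf F^eY$. By (E4),
$$\sigma Y=K\mathbf FK\mathbf FK\mathbf F^{-1}Y=\mathbf FY.$$
Apply $\langle i|$ on wire $k$ and $F^{-1}$ on wire $j$. Since $\langle i|F^2\delta=1$, we get $T=T'\otimes\delta$, where $T'$ is $T$ followed by $\langle i|$ on wire $j$.

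*The remaining wires.* We are left with $T:m\to m$ which commutes with all $\hat x_j$ and $\hat p_j$. Put $Y=T\otimes\mathrm{id}_m$. Now let $K$, $\mathbf F$ and $\sigma$ act on all the pairs $(j,m+j)$ at once.

Each conjugate $\mathbf F^eY\mathbf F^{-e}$ commutes with $A_{2m}$, hence with $K$ by Lemma 13. So (E4) gives $\sigma Y\sigma^{-1}=\mathbf FY\mathbf F^{-1}$. This reads
$$\mathrm{id}_m\otimes T=T''\otimes\mathrm{id}_m,$$
where $T''$ is the conjugate of $T$ by $F^{\otimes m}$. Close the first $m$ wires with $\delta$ and $\langle i|$. We obtain $T=c\,\mathrm{id}_m$ with $c=\langle i|^{\otimes m}T''\delta^{\otimes m}$. ∎

**Proof of Lemma 15.** We first show that, for $\varphi:1\to0$,
$$\varphi(\hat p+\tau\hat x)=0\ \Longrightarrow\ \varphi=(\varphi\delta)\,\langle\tau|.\tag{4}$$
The maps $\tau\mapsto\tau+b$ and $\tau\mapsto-1/\tau$ generate a group which is transitive on the upper half-plane. By (E6), there is thus a one-wire circuit $G$, with homogeneous quadratic phases, such that $\langle\tau|G$ is a nonzero numerical multiple of $\langle i|$.

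The linear form $G^*(\hat p+\tau\hat x)$ kills $\langle i|$, so it is a nonzero multiple of $a^\dagger$. Hence $\varphi Ga^\dagger=0$. By (3), $\varphi$ is a closed diagram times $\langle\tau|$. Plugging in $\delta$ identifies this closed diagram and proves (4).

By the interchange law, the diagram in the lemma has the form $e\,\delta^{\otimes n}$, where $e=\langle i|^{\otimes n}G$ and $G$ is a unitary circuit with homogeneous quadratic phases. We induct on $G$, adding gates on its input side. The empty circuit gives $1$. Permutations and homogeneous quadratic phases fix $\delta^{\otimes n}$, by (E5).

It remains to add $F$, say on wire 1. The effect $[\![e]\!]$ is integration against a nonzero multiple of $\exp(ix^{\mathsf T}\Phi x/2)$, with $\Phi$ symmetric and $\operatorname{Im}\Phi\succ0$. The linear forms which kill it on the right are spanned by the $n$ forms $\hat p_j+\sum_k\Phi_{jk}\hat x_k$. The $n$ independent forms $G^*(a_j^\dagger)$ kill $e$ provably, so they span this same space.

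As $\hat x\delta=0$, the effect $\varphi=e(\mathrm{id}\otimes\delta^{\otimes(n-1)})$ satisfies $\varphi(\hat p+\Phi_{11}\hat x)=0$. By (4) and (E6),
$$eF_1\delta^{\otimes n}=\varphi F\delta=(-i\Phi_{11})^{-1/2}\,e\,\delta^{\otimes n}.$$
This is a number by induction. ∎

**Proof of Proposition 16.** The real points of $\mathcal L_{UE}$ form a manifold of dimension $2m+r'$. So $C$ and $C'$ have the same ancillas, say $C=UE$ and $C'=U'E$. Put $W=U^{-1}U'$. Its classical map $w$ preserves each set $\{u\}\times L$. By (2), it suffices to derive $WE=HE$ for some $H\in A_n$.

*Step 1: centring.* Call a circuit **centred** if its phases have no terms of degree below two. A **displacement** is a circuit $D=Z_{b\cdot x}T_q$, where $T_q=\bigotimes_jT_{q_j}$. Its classical map is translation by $(q,b)$.

Lemma 13 gives
$$Z_PT_q=T_qZ_{P(x+q)},\qquad F^2Z_{bx}=Z_{-bx}F^2.$$
From the definition of $T_t$ we then get $FT_t=Z_{-tx}F$ and $FZ_{bx}=T_bF$.

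Using these equations, any gate $g$ and displacement $D$ satisfy $gD=e^{i\theta}D'g'$, with $D'$ a displacement and $g'$ a centred gate. For a phase gate, we split off the affine part of $P(x+q)$. Each step preserves classical maps. By induction $W=e^{i\theta}DW_1$, where $W_1$ is centred and $D$ translates by $w(0)$.

The point $w(0)$ is real and lies in $\{0\}\times L$. Its only nonzero coordinates are therefore momenta of delta wires. So $D=Z_{b\cdot x}$ with $b$ supported on those wires. It preserves $\mathcal L_E$, and $DE=E$ by (E5). Using (2) to move $D$ past $H$, we may assume that $W$ is centred.

*Step 2: scaling.* Replace each phase $Q(x)$ of $W$ by $s^{-2}Q(sx)$, which is a polynomial in $(x,s)$. Giving $s$ a real value $t$ defines a circuit $W^{(t)}$, with $W^{(1)}=W$. Reading $s$ from an additional wire defines a circuit $X$ on $n+1$ wires. If $\rho$ is the momentum of that wire, then
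$$w_X(z,s,\rho)=\big(w^{(s)}(z),\ s,\ \rho+g(z,s)\big)$$
for some polynomial $g$, where $w^{(s)}(z)=s^{-1}w(sz)$ for $s\ne0$.

Since $L$ is linear, $w^{(s)}$ preserves each set $\{u\}\times L$ for $s\neq0$. By continuity, so does the invertible linear map $w^{(0)}$. Every gate fixes $z=0$, and every phase vanishes at $x=0$ for all $s$. Hence $g(0,s)=0$.

Put $E_1=E\otimes\mathrm{id}$. Up to the order of its wires, this has the form required in Definition 3. We claim that
$$\mathcal L_{XE_1}=\mathcal L_{E_1}.$$
The left side consists of the pairs
$$\big((u,s,\rho),\ (u,v',s,\rho+g(u,v,s))\big),\qquad v\in L,$$
where $w^{(s)}(u,v)=(u,v')$, so that $v'\in L$. This variety is Lagrangian. Pull back the difference of the symplectic forms to the parameters $(u,v,s,\rho)$. The terms in $u$ cancel, and those in $v'$ vanish because $L$ is Lagrangian. What remains is $ds\wedge dg=0$.

So, for $v\in L$, the value $g(u,v,s)$ depends only on $s$. It equals $g(0,s)=0$, which proves the claim.

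*Step 3: one closed diagram for the whole family.* By Proposition 7,
$$[\![XE_1]\!]=[\![HE_1]\!]$$
for some $H$. Using the nullifiers of $E_1$, we may take $H\in A_{n+1}$, with no momenta on the vacuum wires and no positions on the delta wires. Such an $H$ is unique, by the basis of $A/I_{E_1}$ described in the proof of Lemma 6.

The arrow $[\![XE_1]\!]$ commutes with $\hat x_s$. By uniqueness $H$ does too, so $H$ does not involve $\hat p_s$. Write $H=H(\hat x_s)$ with $H(s)\in A_n[s]$.

If $N$ is a nullifier of $XE_1$, then $NH$ kills $[\![E_1]\!]$. By Lemma 12, $N$ provably kills $HE_1$. Lemma 14 therefore gives
$$HE_1=c\,XE_1$$
for a closed diagram $c$, and necessarily $[\![c]\!]=1$. Plug $\delta_t$ into the additional wire and close it with $\langle i|$. We obtain
$$H(t)E=c\,W^{(t)}E\qquad\text{for all real }t,\tag{5}$$
with the same $c$ for every $t$.

*Step 4: the Gaussian end.* The circuit $W^{(0)}$ has homogeneous quadratic phases. Its action on linear forms is thus given by $w^{(0)}$, which preserves $\mathcal L_E$. So the nullifiers of $W^{(0)}E$ and of $E$ span the same space. By Lemma 14, $W^{(0)}E=c_0E$ for a closed diagram $c_0$.

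Close all inputs of this equation with $\delta$, and all outputs with $\langle i|$. Expand the definition of $\gamma$ and apply Lemma 15 on both sides. This gives $\lambda_1=\pi^{r/2}c_0$ for a number $\lambda_1$. Hence $W^{(0)}E=\lambda E$ for a number $\lambda$, which is nonzero by soundness.

By (5) and $[\![c]\!]=1$, we have $[\![H(0)E]\!]=\lambda[\![E]\!]$. Lemma 12 makes this equation derivable. So (5) at $t=0$ reads $\lambda E=\lambda cE$, and thus $cE=E$. Finally, (5) at $t=1$ gives
$$H(1)E=W(cE)=WE.\qquad∎$$

**Proof of Theorem 11.** *Soundness.* Every generator is an arrow of $\mathsf{Temp}$. For $R$, this holds because it is diagonal in the Hermite basis with bounded entries.

For (E4), the kernel of $\mathbf FK\mathbf F$ from $x$ to $z$ is $(2\pi)^{-1}e^{-i(x_1+z_1)(x_2+z_2)}$. Multiplying by $e^{ix_1x_2+iz_1z_2}$ gives $(2\pi)^{-1}e^{-i(x_1z_2+x_2z_1)}$, the kernel of $\sigma\mathbf F$.

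For (E7), the operator $a^\dagger Ra$ kills the vacuum and fixes every other Fock state, while $\pi^{-1/2}\gamma\langle i|$ is the projection onto the vacuum. The remaining equations are the product rule and standard Fourier and Gaussian identities.

*Completeness.* By linearity, it suffices to show that $[\![D]\!]=0$ implies $\vdash D=0$ for unheralded $D$. Expand the sums in $D$ and move all states to the start. Use (2) to move each $\hat x$ to the end. This gives
$$D=\sum_kH_k\cdot C_k,$$
where the $C_k$ are circuits and $H_k\in A$. By Proposition 16 we can merge terms whose circuits have the same relation. So we may assume that the $\mathcal L_{C_k}$ are distinct.

By Lemma 6 and Proposition 7, the modules $A\cdot[\![C_k]\!]$ are then simple and pairwise non-isomorphic. Their sum is therefore direct, and $H_k\cdot[\![C_k]\!]=0$ for every $k$. Lemma 12 derives each of these equations, and so $\vdash D=0$.

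For the degree bound stated after the theorem, suppose the given phases are at most cubic. Lemma 13 is applied only to phases of degree at most three, and raises the degree by one. The circuit $X$ of Proposition 16 multiplies each cubic term by $s$. No other step raises degrees. ∎

**Proof of Corollaries 17 and 18.** Let the circuits be $UE$ and $U'E$, and write $w_{U^{-1}U'}(u,v)=(u',v')$. We claim that condition (3) of Theorem 9 is equivalent to the polynomial identities
$$u'=u,\qquad|v'|^2=|v|^2\qquad\text{on }\mathbb R^{2n}.\tag{6}$$
Condition (3) clearly implies them. Conversely, the top-degree parts of a sum of real squares cannot cancel, so (6) forces $v'$ to be affine. As $v'$ vanishes when $v=0$, it is a linear function of $v$ alone. This function is orthogonal by (6), and symplectic because $w_{U^{-1}U'}$ is.

For Corollary 17, suppose first that condition (3) holds. It is an identity of polynomial maps, and so is derivable. The map $S$ is a product of plane rotations, which the copies of $\nu$ absorb. So the doubles are equal.

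Conversely, interpret $\nu$ as a standard normal variable, and diagrams as Markov kernels. All the equations are sound for this interpretation. Equality of the doubles gives $u'=u$, and says that $v\mapsto v'$ preserves the Gaussian measure for each $u$. This map is a bijection with Jacobian one, so it preserves the Gaussian density. That is (6).

For Corollary 18, differentiating the phases gives an arithmetic circuit of polynomial size for $w_{U^{-1}U'}$. After clearing denominators, (6) is a list of identities between division-free straight-line programs over the integers. Testing such identities is in coRP [9]. ∎
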